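\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{{\bm a}}
\newcommand{\mm}{{\bm m}}
\newcommand{\mob}{\mu_{\mathrm M}}
\newcommand{\wh}{\widehat}
\newcommand{\tb}{\overline\tau}
\newcommand{\fa}{\mathfrak a}
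\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Mock Modularity of Arbitrary Depth by Eisenstein Series Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann and Nazaroglu obtained mock modular forms of depth two by coupling two weight $\frac32$ Eisenstein series of odd, square-free index and continuing the result to $\re(s)>-\frac1{20}$. We couple any number $r$ of such series, of arbitrary indices. We show that the coupled series is meromorphic on the whole plane and holomorphic for $\re(s)>-\frac14$, and that no larger half-plane works for all $r$. Its value at $s=0$ is the completion of a depth $r$ mock modular form, whose Fourier coefficients are explicit series in Hurwitz class numbers. For $r=2$ we locate the poles in $\re(s)>-\frac12$. In particular, the series of Bringmann and Nazaroglu are all holomorphic for $\re(s)>-\frac38$ if and only if the Riemann hypothesis holds.
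\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A mock modular form is a holomorphic function of $\tau=u+iv\in\HH$ that becomes modular once non-holomorphic Eichler integrals are added to it; the theory is due to Zwegers \cite{Zwe} and to Bruinier and Funke \cite{BF}. Zagier and Zwegers iterated this notion. Modular forms have depth zero, and a function has \emph{depth} $r$ if the $\tb$-derivative of its modular completion is a sum of terms $v^k\,\wh g\,\overline f$, with $f$ modular and $\wh g$ a completion of depth $r-1$. (Thus depth $r$ includes all smaller depths.) The standard examples come from indefinite theta functions \cite{ABMP,Naz} and Appell functions \cite{CM}, and they occur as generating functions of Vafa--Witten invariants \cite{Mans}.

In depth one there is a second source, namely Zagier's Eisenstein series \cite{Zag}. We call a pair $a=(m,\mu)$ with $m\in\N$ and $\mu\in\Z/2m\Z$ a \emph{letter}. For $x=\frac dc\in\PP^1(\Q)$ in lowest terms put
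\[
E_a(x):=\frac{v^s\,\Psi_m(M_{c,d})_{0,\mu}}{|c\tau+d|^{2s}(c\tau+d)^{\frac32}},
\]
where $\Psi_m$ is the Weil multiplier (see Section~\ref{sec:weil}) and $M_{c,d}\in\SL_2(\Z)$ has lower row $(c,d)$. This depends neither on the choice of $M_{c,d}$ nor on the sign of $(c,d)$. The Eisenstein series is $\wh f_a:=\sum_xE_a(x)$. Bringmann and Nazaroglu \cite[(1.12)]{BN} introduced the coupled series
\begin{equation}\label{eq:BN}
2is\sum_{x_1\ne x_2}E_{a_1}(x_1)E_{a_2}(x_2)\arctan\left(\frac{c_1c_2|\tau|^2+(c_1d_2+c_2d_1)u+d_1d_2}{(c_1d_2-c_2d_1)v}\right),\qquad \re(s)>\tfrac14 .
\end{equation}
For odd, square-free $m_1,m_2$, they continued it to $\re(s)>-\frac1{20}$ by means of a subconvexity bound, and identified its value at $s=0$ as a completion of depth two \cite[Theorem 1.1]{BN}. We know of no later work on \eqref{eq:BN}. In this paper we remove the restrictions on the indices, on $s$, and on the depth.

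To define the coupling, identify $\PP^1(\R)=(-\infty,\infty]$ with $\R/\Z$ through
\[
\theta_\tau(x):=\frac1\pi\arctan\left(\frac{u+x}v\right),\qquad\theta_\tau(\infty):=\frac12 .
\]
Let $\varphi_\tau(x_1,\dots,x_r)$ be the $d\theta_\tau$-measure of the set of $y$ such that $y,x_1,\dots,x_r$ are pairwise distinct and in increasing cyclic order. For a word $\ba=a_1\cdots a_r$ in letters $a_j=(m_j,\mu_j)$ and $\re(s)>\frac14$, we define
\begin{equation}\label{eq:def}
\wh H_\ba(\tau,\tb;s):=(2\pi is)^{r-1}\!\!\!\sum_{x_1,\dots,x_r\in\PP^1(\Q)}\!\!\!\frac{\varphi_\tau(x_1,\dots,x_r)-(-1)^r\varphi_\tau(x_r,\dots,x_1)}2\prod_{j=1}^rE_{a_j}(x_j).
\end{equation}
This is $\wh f_{a_1}$ for $r=1$, and it is exactly \eqref{eq:BN} for $r=2$ (see Section~\ref{sec:first}).

We next describe the functions that appear at $s=0$. Let $\ee(z):=e^{2\pi iz}$, let $\mob$ be the M\"obius function and $H(N)$ the Hurwitz class number, and put $\iota(m):=m\prod_{p\mid m}(1+\frac1p)$. For $n\in\Z_a:=\Z-\frac{\mu^2}{4m}$, let $\mathcal D_a(n)$ be the set of $(d,\ell)\in\N^2$ with $d^2\ell\mid m$, $d\ell\mid\mu$, and $\ell\mid n+\frac{\mu^2}{4m}$. Define
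\begin{gather*}
\lambda_a(n):=\#\{f\in\Z:f^2=-4mn\}\sum_{(d,\ell)\in\mathcal D_a(n)}\frac{\mob(d)}d,\qquad
\Theta_a(w):=\sum_{n\in\Z_a}\lambda_a(n)\ee(-nw),\\
C_m:=\frac{3i}{\pi\iota(m)}\sqrt{\frac m2},\qquad \omega_a(w):=\frac{C_m\Theta_a(w)}{(-i(w+\tau))^{\frac32}},\\
b_a(n):=\begin{cases}
-\dfrac{12}{\iota(m)\sqrt n}\displaystyle\sum_{(d,\ell)\in\mathcal D_a(n)}\mob(d)\,\ell\, H\left(\frac{4mn}{d^2\ell^2}\right)&\text{if }n>0,\\[3ex]
\dfrac{6\sqrt m}{\pi\iota(m)}\lambda_a(n)&\text{if }n\le0.
\end{cases}
\end{gather*}
The holomorphic part is
\begin{equation}\label{eq:hol}
H_\ba(\tau):=\one_{r=1,\,\mu_1=0}+\sum_{\bm n}b_{a_1}(n_1)\cdots b_{a_r}(n_r)\,K(\bm n)\,\ee(n\tau).
\end{equation}
Here $\bm n$ runs over the elements of $\Z_{a_1}\times\dots\times\Z_{a_r}$ with exactly one positive entry and with $n:=n_1+\dots+n_r>0$, and
\begin{equation}\label{eq:K}
K(\bm n):=\int_{\substack{t_1,\dots,t_r>0\\t_1+\dots+t_r=n}}\frac{\sqrt{t_1\cdots t_r}}{P_1\cdots P_{r-1}}\,dt_1\cdots dt_{r-1},\qquad P_k:=\sum_{l\le k}(n_l-t_l),
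\end{equation}
with $K(n)=\sqrt n$ if $r=1$. Finally, for $z\in\HH$ we put $\wh H_a(\tau,-z):=H_a(\tau)+\int_z^{i\infty}\omega_a(w)\,dw$ and, for $r\ge2$,
\begin{equation}\label{eq:compl}
\wh H_\ba(\tau,-z):=H_\ba(\tau)+\int_z^{i\infty}\Big(\wh H_{a_1\cdots a_{r-1}}(\tau,-w)\,\omega_{a_r}(w)-\wh H_{a_2\cdots a_r}(\tau,-w)\,\omega_{a_1}(w)\Big)dw .
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $r,m_1,\dots,m_r\in\N$, $\mu_j\in\Z/2m_j\Z$, and $\tau\in\HH$. Then $s\mapsto\wh H_\ba(\tau,\tb;s)$ continues meromorphically to $\C$ and is holomorphic for $\re(s)>-\frac14$. The series \eqref{eq:hol} converges absolutely, and $\wh H_\ba(\tau,\tb;0)=\wh H_\ba(\tau,\tb)$. For $M=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ we have
\begin{equation}\label{eq:mod}
\wh H_\ba(M\tau,M\tb;s)=(c\tau+d)^{\frac{3r}2}\sum_{\mu_1',\dots,\mu_r'}\ \prod_{j=1}^r\overline{\Psi_{m_j}(M)_{\mu_j,\mu_j'}}\ \wh H_{(m_1,\mu_1')\cdots(m_r,\mu_r')}(\tau,\tb;s).
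\end{equation}
Hence $H_\ba$ is a mock modular form of weight $\frac{3r}2$ and depth $r$, and for $r\ge2$ its shadow is
\[
(2v)^{\frac32}\frac{\partial}{\partial\tb}\wh H_\ba(\tau,\tb)=C_{m_r}\wh H_{a_1\cdots a_{r-1}}(\tau,\tb)\,\Theta_{a_r}(-\tb)-C_{m_1}\wh H_{a_2\cdots a_r}(\tau,\tb)\,\Theta_{a_1}(-\tb).
\]
\end{thm}

For $r=2$ and $t\ge0$ we have $K(n+t,-t)=-K(-t,n+t)=\frac\pi2(\sqrt{n+t}-\sqrt t)^2$. So for odd, square-free indices, \eqref{eq:hol} reduces to \cite[(1.13), (1.14)]{BN}.

Our second result shows that $-\frac14$ is optimal in Theorem~\ref{thm:main}, and it gives the optimal half-plane for \eqref{eq:BN}. Let $\cZ$ be the set of numbers $\frac{\varrho-2}4$, where $\varrho$ is a nontrivial zero of the Riemann zeta function.

\begin{thm}\label{thm:poles}\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item For $r=2$, every pole of $\wh H_\ba(\tau,\tb;s)$ with $\re(s)>-\frac12$ lies in $\cZ$.
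\item Let $r=2$ and $\mu_1=\mu_2=0$, with $m_2$ square-free and $m_1$ a proper divisor of $m_2$. Then each $s_0\in\cZ$ is a pole of $\wh H_\ba(iv,-iv;s)$ for all $v$ sufficiently large in terms of $s_0$ and $\ba$.
\item Let $r$ be a sufficiently large multiple of $4$ and $\ba=(1,0)^{r-2}(1,1)(3,3)$. Then $-\frac14-\frac1{2r}$ is a pole of $\wh H_\ba(iv,-iv;s)$ for all sufficiently large $v$.
\end{enumerate}
In particular, the series \eqref{eq:BN} are holomorphic on $\re(s)>-\frac38$ for all $a_1,a_2,\tau$ if and only if the Riemann hypothesis holds.
\end{thm}

We do not locate the poles with $\re(s)\le-\frac12$, nor do we find the optimal half-plane for a fixed $r\ge3$.

In \cite[Corollary 1.2]{BN}, the $\mathrm U(3)$ Vafa--Witten generating function of $\C\PP^2$ is expressed through \eqref{eq:BN}. Theorem~\ref{thm:main} shows that such an expression exists whenever the iterated shadows are the $\Theta_a$. For $k\in\frac12\Z$, consider real-analytic functions that transform with weight $k$ under some finite index subgroup of $\mathrm{Mp}_2(\Z)$ and are bounded at the cusps. Let $\cA^0_k$ consist of the holomorphic ones. Let $\cA^r_k$ consist of those $\wh h$ for which $(2v)^{3/2}\partial_{\tb}\wh h$ is a finite sum $\sum_a\wh h_a\Theta_a(-\tb)$ with $\wh h_a\in\cA^{r-1}_{k-3/2}$.

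\begin{cor}\label{cor:span}
The space $\cA^r_k$ is spanned by the products $g(\tau)\wh H_{\ba_1}(\tau,\tb)\cdots\wh H_{\ba_j}(\tau,\tb)$, $j\ge0$, where the words have total length $\ell\le r$ and $g\in\cA^0_{k-3\ell/2}$.
\end{cor}

We regard an Eisenstein series as a measure on the real line, in the spirit of automorphic distributions \cite{MS}, and \eqref{eq:def} as an iterated integral of such measures. For $\re(s)>-\frac14$ the continued measures have finite $p$-variation for some $p<2$. Young's integral \cite{You} then applies, and no subconvexity bound is needed. To reach the whole plane we use a transfer operator, continued by the method of Mayer \cite{May}; versions of Mayer's operator in several variables were studied by Vall\'ee \cite{Val}. Noncommutative generating series of iterated modular integrals, and their boundary versions, are due to Manin \cite{Mani} and Manin--Marcolli \cite{MM}. Diamantis and O'Sullivan \cite{DO} studied a different coupling of two Eisenstein series, by a power of $|c_1d_2-c_2d_1|$. The depth one theory for general lattices is known; see Williams \cite{Wil}.

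Section~\ref{sec:prelim} collects our tools, and Section~\ref{sec:eis} treats a single Eisenstein series. Section~\ref{sec:first} contains the elementary properties of \eqref{eq:def}. We continue the series in Section~\ref{sec:cont} and evaluate it at $s=0$ in Section~\ref{sec:value}, which completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:span}. Theorem~\ref{thm:poles} is proved in Section~\ref{sec:poles}. An appendix computes the local factors for general index.

\section*{Notation List}
\begin{itemize}[leftmargin=*]
\item $\kappa:=2s+\frac32$ and $\sigma:=\re(s)$. The points $s=\frac14,0,-\frac14,-\frac12$ correspond to $\kappa=2,\frac32,1,\frac12$.
\item $\Omega:=\{s\in\C:\sigma>-\frac12\}\setminus(\cZ\cup\{0\})$.
\item $\xi_a:=\ee(\frac{\mu^2}{4m})$ and $\xi_\ba:=\xi_{a_1}\cdots\xi_{a_r}$.
\item $c(x):=c$ and $\psi_a(x):=\Psi_m(M_{c,d})_{0,\mu}$ for $x=\frac dc\in\Q$ in lowest terms with $c>0$.
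\item $k_s(z):=v^s(\tau+z)^{-\frac32-s}(\tb+z)^{-s}$, so that $E_a(x)=\psi_a(x)c(x)^{-\kappa}k_s(x)$ for $x\in\Q$.
\item $j_\gamma(z):=cz+d$ if $\gamma$ has lower row $(c,d)$, and $\hat h(n):=\int_\R h(x)\ee(-nx)\,dx$.
\item $\delta_x$ is the point mass at $x$, and $\one$ denotes an indicator.
\end{itemize}
Estimates are uniform for $s$ in compact sets that avoid the poles. Sums that converge only for large $\sigma$ also denote their continuations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Analytic preliminaries}
We use the meromorphic Fredholm theorem.

\begin{thm}[{\cite[Theorem XIII.13]{RS}}]\label{thm:fred}
Let $\cT(s)$, $s\in\C$, be a meromorphic family of compact operators on a Hilbert space whose principal parts have coefficients of finite rank. If $1-\cT(s)$ is invertible for one $s$, then $(1-\cT(s))^{-1}$ is meromorphic on $\C$.
\end{thm}

Let $1<p<2$. For a finitely additive function $\eta$ on the intervals of $\R$, points included, let $\|\eta\|_p$ be the supremum of $(\sum_k|\eta(J_k)|^p)^{1/p}$ over finite families of disjoint intervals. Let $\cM_p$ be the closure of the finite complex measures in this norm. It is a Banach space.

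\begin{lem}\label{lem:young}
The map $(\eta_1,\eta_2)\mapsto\eta_1\succ\eta_2:=\eta_1((-\infty,x))\,d\eta_2(x)$ on finite measures extends to a bounded bilinear map $\cM_p\times\cM_p\to\cM_p$. Multiplication by an absolutely continuous function $h$ has norm $\ll_p\|h\|_{L^\infty}+\|h'\|_{L^1}$ on $\cM_p$.
\end{lem}
\begin{proof}
Young's inequality \cite[Section 5]{You} states that $|\sum_{k<l}x_ky_l|\ll_pV_p(\bm x)V_p(\bm y)$ for finite sequences, where $V_p(\bm x)$ is the largest $\ell^p$-norm of a sequence obtained from $\bm x$ by adding up consecutive terms. Apply it to the masses of finer and finer partitions of an interval $J$. By dominated convergence,
\[
|(\eta_1\otimes\eta_2)\{(x_1,x_2)\in J^2:x_1<x_2\}|\ll_p\|\eta_1\|_p\|\eta_2|_J\|_p .
\]
So the same bound holds for $(\eta_1\succ\eta_2)(J)$. Since $\sum_k\|\eta_2|_{J_k}\|_p^p\le\|\eta_2\|_p^p$ for disjoint $J_k$, the first claim follows. For the second, write $h\eta=h(-\infty)\eta+(h'dx)\succ\eta$.
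\end{proof}

A \emph{symbol} is a smooth function $h$ on $\R$ with $h^{(k)}(x)\ll_k(1+|x|)^{-1-\varepsilon}$ for some $\varepsilon>0$ and all $k\ge0$. Suppose that $\nu(J+1)=\xi\nu(J)$ with $|\xi|=1$ and that $\nu|_{[0,1)}\in\cM_p$. For a symbol $h$, Lemma~\ref{lem:young} shows that $h\nu:=\sum_nh\,\nu|_{[n,n+1)}$ converges in $\cM_p$ and depends continuously on $\nu|_{[0,1)}$. We write $\int h\,d\nu:=(h\nu)(\R)$.

The next lemma is the usual argument for multiple zeta functions (cf.\ \cite{AET}). We say that a sequence $(f_n(s))_{n\ge1}$ of meromorphic functions with values in a Banach space has \emph{degree} $\ell\in\N$ and \emph{denominator} $q$ if $q\not\equiv0$ and all $qf_n$ are entire, and if there is an asymptotic expansion
\[
q(s)f_n(s)\sim\sum_\xi\sum_{j\le j_0}c_{\xi,j}(s)\,\xi^nn^{j-\ell\kappa}\qquad(n\to\infty),
\]
locally uniform in $s$. Here $\xi$ runs over finitely many roots of unity, $j\in\Z$, and the $c_{\xi,j}$ are entire. For a sequence indexed by $\Z$ we require this in both directions.

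\begin{lem}\label{lem:nested}
Let $(f^{(1)}_n)_{n\in\Z},\dots,(f^{(k)}_n)_{n\in\Z}$ be sequences with values in Hilbert spaces, of degrees $\ell_1,\dots,\ell_k$. Then $\sum_{n_1<\dots<n_k}f^{(1)}_{n_1}\otimes\dots\otimes f^{(k)}_{n_k}$ continues meromorphically to $\C$. Each pole is a zero of one of the denominators or satisfies $\ell\kappa\in\Z$ for some $1\le\ell\le\ell_1+\dots+\ell_k$. The same holds if the indices are restricted to be all $\ge0$ or all $<0$.
\end{lem}
\begin{proof}
Under products, degrees add and denominators multiply. The Euler--Maclaurin formula gives
\begin{equation}\label{eq:tails}
\sum_{n'>n}n'^{-z}\sim\frac{n^{1-z}}{z-1}+\cdots,\qquad\sum_{n'>n}\xi^{n'}n'^{-z}\sim\frac{\xi^{n+1}}{1-\xi}n^{-z}+\cdots\quad(\xi\ne1),
\end{equation}
where the exponents descend in integer steps and the omitted coefficients are polynomials in $z$. Let $(f_n)$ have degree $\ell$ and denominator $q$. On any disc of $s$ we may subtract finitely many terms of its expansion to make the remainder smaller than a given power of $n$. Hence the tails $\sum_{n'>n}f_{n'}$ have degree $\ell$ and denominator $q(s)\sin(\pi\ell\kappa)$. Now split the nested sum according to the signs of the indices, and on each side sum first over the index of largest absolute value.
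\end{proof}

\subsection{Weil multiplier systems}\label{sec:weil}
We follow \cite[Section 2.2]{BN}. With $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the unitary matrices $\Psi_m(M)$ are determined by $\Psi_m(T)=\mathrm{diag}(\xi_{(m,\mu)})$, $\Psi_m(S)_{\mu,\mu'}=\frac{e^{-\pi i/4}}{\sqrt{2m}}\ee(-\frac{\mu\mu'}{2m})$, and
\begin{equation}\label{eq:cocycle}
\sqrt{j_{M}(M'\tau)}\sqrt{j_{M'}(\tau)}\,\Psi_m(M)\Psi_m(M')=\sqrt{j_{MM'}(\tau)}\,\Psi_m(MM').
\end{equation}
They define a representation of $\mathrm{Mp}_2(\Z)$ with finite image. Let $\psi_m(x)$ be the row vector $(\psi_{(m,\mu)}(x))_\mu$.

\begin{lem}\label{lem:weil}
For each $\gamma\in\SL_2(\Z)$ there is a unitary matrix $U_m(\gamma)$ such that, for all $x\in\Q$ with $j_\gamma(x)>0$,
\[
c(\gamma x)=j_\gamma(x)c(x)\qquad\text{and}\qquad\psi_m(\gamma x)=\psi_m(x)U_m(\gamma).
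\]
Moreover, $\psi_a(x+1)=\xi_a\psi_a(x)$.
\end{lem}
\begin{proof}
Let $\gamma^\sharp$ be $\gamma$ with its diagonal entries swapped. The lower row $(c',d')$ of $M_{c,d}\gamma^\sharp$ satisfies $c'=cj_\gamma(x)>0$ and $d'/c'=\gamma x$. By \eqref{eq:cocycle}, $\Psi_m(M_{c,d}\gamma^\sharp)$ is $\Psi_m(M_{c,d})\Psi_m(\gamma^\sharp)$ times the sign
\[
\sqrt{\gamma^\sharp\tau+x}\,\sqrt{j_{\gamma^\sharp}(\tau)}\big/\sqrt{j_\gamma(x)(\tau+\gamma x)} .
\]
This sign is continuous in $x$, hence constant, on the interval $j_\gamma>0$. For $\gamma=T$ it is $1$.
\end{proof}

\subsection{A self-similar partition}\label{sec:partition}
Let $A_+:=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ and $A_-:=\left(\begin{smallmatrix}0&1\\-1&2\end{smallmatrix}\right)$. Put $\gamma_n:=A_+T^n$ for $n\ge0$ and $\gamma_n:=A_-T^n$ for $n<0$, that is,
\[
\gamma_nz=1-\frac1{2+n+z}\quad(n\ge0),\qquad\gamma_nz=\frac1{2-n-z}\quad(n<0).
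\]
The intervals $\gamma_n[0,1)$, $n\in\Z$, partition $(0,1)$ in increasing order. Let $\cG$ be the free monoid generated by the $\gamma_n$, let $\cG_k$ be its elements of length $k$, and put $I_\gamma:=\gamma[0,1)$. Since $j_{\gamma_n}\ge2$ on $[0,1]$, we have $|I_\gamma|\le4^{-k}$ on $\cG_k$. These intervals are disjoint, so
\begin{equation}\label{eq:pressure}
\sum_{\gamma\in\cG_k}|I_\gamma|^{1+\varepsilon}\le4^{-k\varepsilon}\qquad(\varepsilon>0).
\end{equation}
Each $\gamma_n$ increases denominators on $[0,1)$, so every rational number in $[0,1)$ equals $\gamma0$ for exactly one $\gamma\in\cG$.

Each $\gamma_n$ maps the disc $|z-\frac12|<\frac32$ into the disc $|z-\frac12|<\frac12$. Thus for $\gamma\in\cG$ the linear function $j_\gamma$ has no zero in the larger disc. On $\DD:=\{|z-\frac12|<\frac34\}$ we therefore have $|j_\gamma(z)/j_\gamma(\frac12)-1|\le\frac12$, and so
\begin{equation}\label{eq:dist}
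\gamma'(z)\ll|I_\gamma|,\qquad j_\gamma(z)^{-\kappa}\ll|I_\gamma|^{\re(\kappa)/2}\qquad(\gamma\in\cG,\ z\in\DD).
\end{equation}
We write $\cH$ for the Hardy space $H^2(\DD)$. Its Hilbert tensor powers are the spaces $H^2(\DD^r)$.

\section{Weight $\frac32$ Eisenstein Series}\label{sec:eis}

For $\sigma>\frac14$ define the locally finite measure $\nu_a(s):=\sum_{x\in\Q}\psi_a(x)c(x)^{-\kappa}\delta_x$. For a symbol $h$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\int h\,d\nu_a(s)=e^{-\frac{\pi i}4}\sum_{n\in\Z_a}\cL_a(n;s)\hat h(n),\qquad\cL_a(n;s):=e^{\frac{\pi i}4}\int_{[0,1)}\ee(nx)\,d\nu_a(s).
\end{equation}
The functions $\cL_a(n;s)$ are those of \cite[(3.4)]{BN}.

\subsection{The arithmetic part}
For a discriminant $\Delta=Df^2\neq0$ with $D$ fundamental or $D=1$, let
\[
L(z,\Delta):=L(z,\chi_D)\sum_{kl\mid f}\mob(k)\chi_D(k)k^{-z}l^{1-2z},\qquad\text{and let}\quad L(z,0):=\zeta(2z-1).
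\]

\begin{lem}\label{lem:arith}
For every letter $a$ and $n\in\Z_a$,
\begin{equation}\label{eq:arith}
\cL_a(n;s)=\frac{\prod_{p\mid m}(1+p^{-2s-1})^{-1}}{\sqrt{2m}\,\zeta(4s+2)}\sum_{(d,\ell)\in\mathcal D_a(n)}\frac{\mob(d)}{d^{4s+1}\ell^{2s}}\,L\left(2s+1,\frac{-4mn}{d^2\ell^2}\right).
\end{equation}
Hence $s\cL_a(n;s)$ is holomorphic on $\Omega\cup\{0\}$ and of polynomial growth in $n$. Moreover, $\cL_a(0;-\frac14)=0$ if $0\in\Z_a$, and
\begin{equation}\label{eq:res}
\operatorname*{Res}_{s=0}\cL_a(n;s)=\frac{C_m}{2\pi i}\lambda_a(n),\qquad -4\sqrt2\pi\,\cL_a(n;0)=b_a(n)\quad\text{for }n>0 .
\end{equation}
\end{lem}
\begin{proof}
Formula \eqref{eq:arith} is proved in Appendix~\ref{app}. The growth follows from the bound $L(z,\chi_D)\ll|D|$ for $\re(z)>0$ and $D\ne1$, given by partial summation. The zero at $s=-\frac14$ comes from the pole of $\zeta(4s+2)$. For \eqref{eq:res}, note that $L(2s+1,\Delta)$ has residue $\frac14\#\{f\in\Z:f^2=\Delta\}$ at $s=0$, and that $L(1,-N)=\pi H(N)/\sqrt N$ for $N>0$ by the class number formula.
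\end{proof}

\subsection{The analytic continuation}
Let $\mathcal E_m:=\cH^*\otimes\C^{2m}$ and $\epsilon_m(x):=c(x)^{-\kappa}\delta_x\otimes\psi_m(x)$. For $\mm=(m_1,\dots,m_r)$ and $\sigma>\frac14$ we define
\[
Z_\mm(s):=\sum_{\substack{x_1,\dots,x_r\in\Q\\0\le x_1<\dots<x_r<1}}\epsilon_{m_1}(x_1)\otimes\dots\otimes\epsilon_{m_r}(x_r)\ \in\ \mathcal E_{m_1}\otimes\dots\otimes\mathcal E_{m_r}.
\]
Its components are functionals $\phi\mapsto Z_\ba[\phi]$ on $H^2(\DD^r)$. In this section $r=1$.

\begin{lem}\label{lem:Z1}
The function $sZ_m(s)$ continues holomorphically to $\Omega\cup\{0\}$.
\end{lem}
\begin{proof}
Write $1=\chi_++\chi_-$ on $[0,1]$, with $\chi_\pm$ smooth, $\chi_+=0$ near $0$, and $\chi_-=0$ near $1$. The matrix $A_\pm$ maps the half-line $\pm x>-1$ onto $(0,1)$. For $\phi\in\cH$ put $h_\pm(x):=(2\pm x)^{-\kappa}(\chi_\pm\phi)(A_\pm x)$ on this half-line, and $h_\pm:=0$ elsewhere. Then $h_\pm$ is smooth and $h_\pm^{(k)}(x)\ll_k\|\phi\|(1+|x|)^{-\re(\kappa)-k}$. By Lemma~\ref{lem:weil},
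\[
Z_m[\phi]=\phi(0)\psi_m(0)+\sum_\pm\left(\int h_\pm\,d\nu_{(m,\mu)}(s)\right)_{\!\mu}U_m(A_\pm).
\]
Now apply \eqref{eq:poisson} and Lemma~\ref{lem:arith}. For $n\ne0$, integration by parts shows that $\hat h_\pm(n)$ is entire in $s$ and $\ll_k\|\phi\||n|^{-k}$. For $n=0$, subtracting the leading term of $h_\pm$ at infinity continues $\hat h_\pm(0)$ to $\re(\kappa)>0$ with at most a simple pole at $\kappa=1$. The zero of $\cL_a(0;s)$ cancels this pole.
\end{proof}

\begin{prop}\label{prop:pvar}
For $1<p<2$, the function $s\,\nu_a(s)|_{[0,1)}$ continues holomorphically to $\re(\kappa)>\frac2p$, with values in $\cM_p$.
\end{prop}
\begin{proof}
Write $\nu=\nu_a(s)$. For $\gamma\in\cG$, the number $\nu(I_\gamma)$ is a component of $Z_m[j_\gamma^{-\kappa}]U_m(\gamma)$. By Lemma~\ref{lem:Z1} and \eqref{eq:dist}, $s\nu(I_\gamma)$ is holomorphic for $\re(\kappa)>1$ and $\ll|I_\gamma|^{\re(\kappa)/2}$. Put
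\[
\eta_\gamma:=\sum_{n\in\Z}s\,\nu(I_{\gamma\gamma_n})\,(\delta_{\gamma\gamma_n0}-\delta_{\gamma0}).
\]
Since $|I_{\gamma\gamma_n}|\ll|I_\gamma|(1+|n|)^{-2}$, this is a holomorphic family of measures on $I_\gamma$ for $\re(\kappa)>1$, of total mass zero and total variation $\ll|I_\gamma|^{\re(\kappa)/2}$. The sums telescope:
\begin{equation}\label{eq:tele}
s\nu([0,1))\delta_0+\sum_{l<k}\sum_{\gamma\in\cG_l}\eta_\gamma=\sum_{l<k}\sum_{\gamma\in\cG_l}s\nu(\{\gamma0\})\delta_{\gamma0}+\sum_{\gamma\in\cG_k}s\nu(I_\gamma)\delta_{\gamma0}.
\end{equation}
For $\sigma>\frac14$, the right-hand side tends to $s\nu|_{[0,1)}$ in total variation as $k\to\infty$.

For an interval $J$ and fixed $l$, we have $\eta_\gamma(J)\ne0$ for at most two $\gamma\in\cG_l$, because $J$ must meet $I_\gamma$ without containing it. Hence, by \eqref{eq:pressure},
\[
\Big\|\sum_{\gamma\in\cG_l}\eta_\gamma\Big\|_p^p\ll\sum_{\gamma\in\cG_l}|I_\gamma|^{p\,\re(\kappa)/2}\le4^{-l(p\,\re(\kappa)/2-1)},
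\]
and the first inequality also holds for every subset of $\cG_l$. So the left-hand side of \eqref{eq:tele} converges in $\cM_p$, locally uniformly for $\re(\kappa)>\frac2p$.
\end{proof}

For $\frac43<p<2$ we thus have, locally in $\cM_p$, a Laurent expansion $\nu_a(s)=\rho_a/s+\nu_a^0+O(s)$, and \eqref{eq:poisson} remains valid near $s=0$. The residue is a boundary value of $\Theta_a$ in the following sense. Let $\Theta^N_a$ be the finite sum obtained from $\Theta_a$ by multiplying the term with index $n$ by $\max\{1-|n|/N,0\}$.

\begin{lem}\label{lem:fejer}
Let $\frac43<p<2$ and $\rho_a^N:=e^{-\frac{\pi i}4}\frac{C_m}{2\pi i}\Theta^N_a(x)\,dx$. For every symbol $h$ we have $h\rho_a^N\to h\rho_a$ in $\cM_p$ as $N\to\infty$.
\end{lem}
\begin{proof}
Let $F_N$ be the Fej\'er kernel on $\R$ and $J$ a bounded interval. Then $\one_J*F_N$ is a symbol, and $\int\nu_a(s)(J-y)F_N(y)\,dy=\int\one_J*F_N\,d\nu_a(s)$, first for $\sigma>\frac14$ and then by continuation. Taking residues with \eqref{eq:poisson} and \eqref{eq:res} gives $\rho_a^N(J)=\int\rho_a(J-y)F_N(y)\,dy$. By Minkowski's inequality, $\|\rho_a^N|_{[0,1)}\|_{p_0}$ is bounded in $N$ for $\frac43<p_0<p$.

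Since $\nu_a(s)(\{x\})$ is entire, $\rho_a$ vanishes on points. Its distribution function is locally a uniform limit of distribution functions of measures, and is therefore continuous. So $\rho^N_a(J)\to\rho_a(J)$ uniformly for $J\subset[0,1)$. The inequality $\|\eta\|_p^p\le\|\eta\|_{p_0}^{p_0}\sup_J|\eta(J)|^{p-p_0}$ now gives convergence in $\cM_p$ on $[0,1)$, which suffices.
\end{proof}

\section{First Observations on the Coupled Series}\label{sec:first}

As $0\le\varphi_\tau\le1$, the series \eqref{eq:def} converges absolutely and locally uniformly for $\sigma>\frac14$. We write
\begin{equation}\label{eq:Y}
\wh H_\ba=\tfrac12\big(Y_{a_1\cdots a_r}-(-1)^rY_{a_r\cdots a_1}\big),\qquad Y_\ba(s):=(2\pi is)^{r-1}\sum_{x_1,\dots,x_r}\varphi_\tau(x_1,\dots,x_r)\prod_{j=1}^rE_{a_j}(x_j).
\end{equation}
We have $\theta_\tau(\frac dc)\equiv\frac12-\frac1\pi\arg(c\tau+d)\pmod 1$. If $(c',d')=(c,d)M$, then $cM\tau+d=(c'\tau+d')/j_M(\tau)$, so $\theta_{M\tau}(\frac dc)-\theta_\tau(\frac{d'}{c'})$ modulo $1$ does not depend on $(c,d)$. The function $\varphi_\tau$ is invariant under a common rotation of the angles. Hence the substitution $(c,d)\mapsto(c,d)M$, which proves the modularity of each $\wh f_{a_j}$ \cite[(3.1)]{BN}, also proves \eqref{eq:mod} for $\sigma>\frac14$.

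From the definition,
\begin{equation}\label{eq:phi}
\varphi_\tau(x_1,\dots,x_r)=\one_{x_1<\dots<x_r}+\big(\theta_\tau(x_1)-\theta_\tau(x_r)\big)\sum_{j=1}^r\one_{x_j<\dots<x_r<x_1<\dots<x_{j-1}} .
\end{equation}
For $r=2$ the coupling factor in \eqref{eq:def} is thus $\theta_\tau(x_1)-\theta_\tau(x_2)+\frac12\sgn(x_2-x_1)$. By the addition formula \cite[(5.3)]{BN}, this is $\frac1\pi$ times the arctangent in \eqref{eq:BN}. So \eqref{eq:def} and \eqref{eq:BN} agree.

At most one $x_j$ equals $\infty$, and $E_a(\infty)=\one_{\mu=0}v^s$. By \eqref{eq:phi}, $Y_\ba$ is therefore a finite linear combination, with entire coefficients, of \emph{ordered sums}
\[
S_{\ba'}[h_1,\dots,h_\ell]:=\sum_{\substack{x_1,\dots,x_\ell\in\Q\\x_1<\dots<x_\ell}}\ \prod_{j=1}^\ell\psi_{a'_j}(x_j)c(x_j)^{-\kappa}h_j(x_j),\qquad\ell\le r,\quad h_j\in\{k_s,\theta_\tau k_s\}.
\]
Let $v>\frac34$. Then $h_j(\cdot+n)\in\cH$ for $n\in\Z$. Grouping the $x_j$ by their integer parts gives
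\begin{equation}\label{eq:cells}
S_{\ba'}[h_1,\dots,h_\ell]=\sum_{\ba'=\ba_1\cdots\ba_k}\ \sum_{n_1<\dots<n_k}\ \prod_{l=1}^k\xi_{\ba_l}^{n_l}\,Z_{\ba_l}\Big[\bigotimes_{j\text{ in }\ba_l}h_j(\cdot+n_l)\Big],
\end{equation}
where the outer sum is over the ways of cutting $\ba'$ into nonempty \emph{blocks}. For large $n$, the function $n^\kappa h_j(\cdot\pm n)$ is a convergent power series in $\frac1n$. So $(h_j(\cdot+n))_n$ has degree one and denominator $1$.

\section{Analytic Continuation of the Coupled Series}\label{sec:cont}

\subsection{The whole plane}
For $\gamma\in\cG$, define an operator on $\mathcal E_m$ by
\[
(R_\gamma Z)[\phi]:=Z[j_\gamma^{-\kappa}\,\phi\circ\gamma]\,U_m(\gamma).
\]
Here we take $U_m(\gamma_n)=\Psi_m(T)^nU_m(A_\pm)$ and $U_m(\gamma\gamma')=U_m(\gamma')U_m(\gamma)$. Then $R_\gamma R_{\gamma'}=R_{\gamma\gamma'}$, and $R_\gamma\epsilon_m(x)=\epsilon_m(\gamma x)$ by Lemma~\ref{lem:weil}. We let $R_\gamma$ act diagonally on tensor products. On $\mathcal E_{m_1}\otimes\dots\otimes\mathcal E_{m_r}$ we define the transfer operator $\cT(s):=\sum_{n\in\Z}R_{\gamma_n}$.

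Let $Z^\circ_\mm$ be the part of $Z_\mm$ with $x_1>0$, and $Z^\circ_\emptyset:=1$. Since the intervals $\gamma_n[0,1)$ partition $(0,1)$ in increasing order,
\[
Z_\mm=\epsilon_{m_1}(0)\otimes Z^\circ_{m_2,\dots,m_r}+Z_\mm^\circ,\qquad
Z^\circ_\mm=\sum_{\mm=\mm_1\cdots\mm_k}\ \sum_{n_1<\dots<n_k}R_{\gamma_{n_1}}Z_{\mm_1}\otimes\dots\otimes R_{\gamma_{n_k}}Z_{\mm_k}.
\]
The term $k=1$ is $\cT(s)Z_\mm$. Thus
\begin{equation}\label{eq:rec}
(1-\cT(s))Z_\mm=\epsilon_{m_1}(0)\otimes Z^\circ_{m_2,\dots,m_r}+\sum_{\substack{\mm=\mm_1\cdots\mm_k\\k\ge2}}\ \sum_{n_1<\dots<n_k}R_{\gamma_{n_1}}Z_{\mm_1}\otimes\dots\otimes R_{\gamma_{n_k}}Z_{\mm_k},
\end{equation}
and only shorter tuples occur on the right.

\begin{prop}\label{prop:mero}
The operator $(1-\cT(s))^{-1}$ is meromorphic on $\C$ and holomorphic for $r\,\re(\kappa)>2$. All $Z_\mm(s)$ and all $\wh H_\ba(\tau,\tb;s)$ continue meromorphically to $\C$.
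\end{prop}
\begin{proof}
Each $R_{\gamma_n}$ is compact, since $\gamma_n\DD$ is relatively compact in $\DD$. With $t=\frac1n>0$ we have
\[
n^\kappa j_{\gamma_n}(z)^{-\kappa}\phi(\gamma_nz)=(1+t(2+z))^{-\kappa}\,\phi\left(1-\frac t{1+t(2+z)}\right).
\]
As an operator on $\cH$ this is holomorphic in $s$ and in $t$ near $0$. Its $j$-th Taylor coefficient in $t$ maps into the polynomials of degree $\le j$. The same holds for $\gamma_{-n}$. So $(R_{\gamma_n})_n$, acting on an $r$-fold tensor product, has degree $r$ and denominator $1$. Each coefficient of its expansion factors through a finite-dimensional space that does not depend on $s$. Subtracting finitely many terms and using \eqref{eq:tails}, we see that $\cT(s)$ is a meromorphic family of compact operators with principal parts of finite rank.

By \eqref{eq:dist}, $\|\cT(s)^k\|\ll\sum_{\gamma\in\cG_k}|I_\gamma|^{r\re(\kappa)/2}$. By \eqref{eq:pressure}, the Neumann series for $(1-\cT(s))^{-1}$ converges if $r\,\re(\kappa)>2$. Theorem~\ref{thm:fred} gives the first claim.

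We now use induction on $r$. If $Z_{\mm'}$ is meromorphic, choose an entire function $q$ whose zeros are exactly its poles, with multiplicity. Then $(R_{\gamma_n}Z_{\mm'})_n$ has denominator $q$, and its degree is the length of $\mm'$. By Lemma~\ref{lem:nested}, the right-hand side of \eqref{eq:rec} is meromorphic, and hence so is $Z_\mm$. Lemma~\ref{lem:nested} applied to \eqref{eq:cells} then continues $\wh H_\ba$ for $v>\frac34$. This region contains a fundamental domain, so \eqref{eq:mod} covers all other $\tau$.
\end{proof}

\subsection{The half-plane $\re(s)>-\frac14$}
For finite measures on $\PP^1(\R)$, put
\[
\cY(\eta_1,\dots,\eta_r):=\int\varphi_\tau(x_1,\dots,x_r)\,d\eta_1(x_1)\cdots d\eta_r(x_r).
\]
Fix $y\in\R$. The set of tuples that are cyclically ordered starting from $y$ is a finite disjoint union of products of an ordered simplex in $(y,\infty)$, possibly the point $\infty$, and an ordered simplex in $(-\infty,y)$. The measure of an ordered simplex in $J$ is the total mass of an iterated $\succ$-product of the $\eta_j|_J$. Lemma~\ref{lem:young} bounds it uniformly in $y$. Integrating over $y$, we find that $\cY$ extends to a bounded multilinear form on $\cM_p\oplus\C\delta_\infty$. For $\sigma>\frac14$ we have
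\begin{equation}\label{eq:YY}
2\pi is\,Y_\ba(s)=\cY(\eta_{a_1}(s),\dots,\eta_{a_r}(s)),\qquad\eta_a(s):=2\pi is\big(k_s\nu_a(s)+\one_{\mu=0}v^s\delta_\infty\big).
\end{equation}
For $\re(\kappa)>1$, the $k_s$ form a holomorphic family of symbols. Letting $p\to2$ in Proposition~\ref{prop:pvar} gives the following.

\begin{prop}\label{prop:half}
The function $sY_\ba(s)$ is holomorphic for $\sigma>-\frac14$, and \eqref{eq:YY} holds there.
\end{prop}

\section{The Value at $s=0$}\label{sec:value}

We first check the convergence of \eqref{eq:hol}. If $n_j$ is the positive entry of $\bm n$, then $|P_l|\ge t_l+|n_l|$ for $l<j$. Since $P_r=0$, we also have $|P_{l-1}|\ge t_l+|n_l|$ for $l>j$. Hence
\begin{equation}\label{eq:Kbound}
|K(\bm n)|\le\sqrt n\prod_{l\ne j}\int_0^n\frac{\sqrt t\,dt}{t+|n_l|}\ll(1+n)^{\frac{3r}2}\prod_{l\ne j}\frac1{1+|n_l|}.
\end{equation}
For $l\ne j$, the coefficient $b_{a_l}(n_l)$ is bounded and vanishes unless $-4m_ln_l$ is a square. Also $b_{a_j}(n_j)\ll n_j^\varepsilon$. So \eqref{eq:hol} converges absolutely.

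Fix $\tau$ and finitely many letters, and introduce noncommuting variables $X_a$. For a family $(F_\ba)$ indexed by words or letters, we write $F:=\sum_\ba F_\ba X_{a_1}\cdots X_{a_r}$. Let $\cN$ be the derivation that multiplies each word by its length. Let $G(z)$ be the solution of
\[
G'(z)=\omega(z)G(z),\qquad G(i\infty)=1,
\]
whose coefficients are iterated integrals of the $\omega_a$ from $z$ to $i\infty$.

\begin{prop}\label{prop:value}
Each $Y_\ba(s)$ is holomorphic at $s=0$, and $\wh H_\ba(\tau,\tb;0)=Y_\ba(0)$. With $G=G(-\tb)$,
\begin{equation}\label{eq:value}
Y(0)=G\,H(\tau)\,G^{-1}-(\cN G)\,G^{-1}.
\end{equation}
\end{prop}
\begin{proof}
Fix $\frac43<p<2$ and put $\Lambda(x):=\log(v/|x+\tau|^2)$. In $\cM_p\oplus\C\delta_\infty$,
\[
\eta_a(s)=2\pi i\,k_0\rho_a+2\pi is\,\eta'_a+O(s^2),\qquad\eta'_a:=\one_{\mu=0}\delta_\infty+k_0\nu^0_a+\Lambda k_0\rho_a .
\]
We need the constant and linear Taylor coefficients of \eqref{eq:YY}. By Lemma~\ref{lem:fejer} and the continuity of $\cY$, we may compute them with $\rho_a^N$ in place of $\rho_a$, keeping $\nu_a^0$, and then let $N\to\infty$. In Steps 1--3, $\omega$ and $G$ are therefore formed with the finite sums $\Theta_a^N$, and $2\pi i\,k_0\rho^N_a=-\omega_a(x)\,dx$. The coefficients of $G^{\pm1}-1$ are then holomorphic on a neighbourhood of $\HH\cup\R$ and are $O(|z+\tau|^{-1/2})$ on $\HH\cup\R$. In particular $G(\pm\infty)=1$.

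\emph{Step 1: The first two Taylor coefficients.} The generating series of the ordered integrals of $-\omega(x)\,dx$ over the increasing arc from $y$ to $x$ is $G(y)G(x)^{-1}$. This also holds if the arc passes through $\infty$. The full circle gives $1$, so the constant term of \eqref{eq:YY} vanishes and $Y_\ba$ is holomorphic at $0$.

In the linear term, one point $x$ carries $\eta'$, and the other points lie on the arcs from $y$ to $x$ and from $x$ to $y$. After division by $2\pi i$, the linear term is thus
\begin{equation}\label{eq:W}
\int_\R G(y)\,W\,G(y)^{-1}\,d\theta_\tau(y),\qquad W:=\int_{\PP^1(\R)}G(x)^{-1}\,d\eta'(x)\,G(x).
\end{equation}
For a finite measure $\eta'$ this is Fubini's theorem, and the general case follows by continuity from Lemma~\ref{lem:young}. Now $d\theta_\tau(y)=\frac{v\,dy}{\pi|y+\tau|^2}$ is the Poisson kernel at $-\tb$, and the integrand is bounded and holomorphic on $\HH$. So the first integral in \eqref{eq:W} equals $G(-\tb)WG(-\tb)^{-1}$.

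The anti-automorphism $X_a\mapsto-X_a$ sends $G$ to $G^{-1}$, as both satisfy $F'=-F\omega$ and $F(i\infty)=1$. Hence it changes the sign of $GWG^{-1}$. In the limit this says $Y_{a_1\cdots a_r}(0)=-(-1)^rY_{a_r\cdots a_1}(0)$, so $\wh H_\ba(\tau,\tb;0)=Y_\ba(0)$ by \eqref{eq:Y}.

\emph{Step 2: The logarithmic term.} The series $\Xi:=G^{-1}\cN G$ satisfies $\Xi'=G^{-1}\omega G$, and its coefficients are $O(|z+\tau|^{-1/2})$. Integrating by parts and closing the contour in $\HH$, we find that $\Lambda k_0\rho^N$ contributes to $W$ the amount
\[
-\frac1{2\pi i}\int_\R\Lambda(x)\,\Xi'(x)\,dx=-\frac1{2\pi i}\int_\R\Xi(x)\left(\frac1{x+\tau}+\frac1{x+\tb}\right)dx=-\Xi(-\tb).
\]

\emph{Step 3: The holomorphic term.} The point $\infty$ contributes the constant term of \eqref{eq:hol}. The contribution of $k_0\nu^0$ to $W_\ba$ is $\sum_{j=1}^r\int h_j\,d\nu^0_{a_j}$, with the symbols $h_j:=k_0\,(G^{-1})_{a_1\cdots a_{j-1}}G_{a_{j+1}\cdots a_r}$. The gamma integral gives
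\begin{align*}
k_0(x)&=4\sqrt2\pi e^{-\frac{3\pi i}4}\int_0^\infty\sqrt t\,\ee(t\tau+tx)\,dt,\\
\omega_a(x)&=2\pi i\sum_{n\le0}b^N_a(n)\int_0^\infty\sqrt t\,\ee(t\tau+(t-n)x)\,dt,
\end{align*}
where $b_a^N(n):=\max\{1-|n|/N,0\}\,b_a(n)$. We integrate $(G^{-1})'=-G^{-1}\omega$ and $G'=\omega G$ termwise from $i\infty$ and get
\[
h_j(x)=4\sqrt2\pi e^{-\frac{3\pi i}4}\sum_{\substack{n_l\le0\\(l\ne j)}}\ \prod_{l\ne j}b^N_{a_l}(n_l)\int_{(0,\infty)^r}\frac{\sqrt{t_1\cdots t_r}\ \ee\big(\sum_lt_l(\tau+x)-\sum_{l\ne j}n_lx\big)}{\prod_{k<j}P_k\ \prod_{k>j}\sum_{l\ge k}(t_l-n_l)}\,d\bm t .
\]
These integrals converge absolutely, as in \eqref{eq:Kbound}. To obtain $\hat h_j(n_j)$, we set $x=0$ and restrict the integral to the slice $t_1+\dots+t_r=n_1+\dots+n_r$. This is valid for every $n_j$, because the slice integral is the convolution of $\one_{t>0}\sqrt t\,\ee(t\tau)$ with a finite measure and so is continuous. The slice is empty unless $n_1+\dots+n_r>0$, which forces $n_j>0$. On it we have $\sum_{l\ge k}(t_l-n_l)=P_{k-1}$, so the integral equals $K(\bm n)\ee(n\tau)$.

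By \eqref{eq:poisson} and \eqref{eq:res}, $\int h_j\,d\nu^0_{a_j}$ is therefore the part of \eqref{eq:hol} with $n_j>0$, with $b^N_{a_l}$ in place of $b_{a_l}$ for $l\ne j$.

\emph{Step 4: The limit.} As $N\to\infty$, the terms of Step 3 tend to $H(\tau)$ by dominated convergence. Also $G(-\tb)$ tends to the series formed with the $\Theta_a$. Hence $Y(0)=G(H(\tau)-G^{-1}\cN G)G^{-1}$, which is \eqref{eq:value}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions \ref{prop:mero}, \ref{prop:half}, and \ref{prop:value} give the continuation, and \eqref{eq:mod} persists by the identity theorem. Let $F(z)$ be the right-hand side of \eqref{eq:value} with $G=G(z)$. Then $F(i\infty)=H(\tau)$. Since $(\cN G)'=\omega G+\omega\,\cN G$, we have
\[
-F'=\omega+F\omega-\omega F .
\]
Comparing coefficients with \eqref{eq:compl} gives $F_\ba(z)=\wh H_\ba(\tau,-z)$. Setting $z=-\tb$ gives the value at $s=0$ and the shadow.
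\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:span}]
Write $\wh H=\wh H(\tau,\tb)$ and $\omega=\omega(-\tb)$, so that $\partial_{\tb}\wh H=\omega+\wh H\omega-\omega\wh H$. By \eqref{eq:value} and \eqref{eq:mod}, each $\wh H_\ba$ is bounded at the cusps. So the stated products lie in $\cA^r_k$ by the Leibniz rule.

Conversely, define $\wh F=1+\cdots$ by $\cN\wh F=\wh F\wh H$. Each $\wh F_\ba$ is a linear combination of products of functions $\wh H_{\ba'}$ whose lengths add up to that of $\ba$. The series $B:=\partial_{\tb}\wh F-\wh F\omega$ has no constant term and satisfies $\cN B=B\wh H$, so $B=0$. That is, $\partial_{\tb}\wh F_{\ba a}=\wh F_\ba\,\omega_a$.

Now let $\wh h\in\cA^r_k$. By induction on $r$, we may write $\partial_{\tb}\wh h=\sum_{\ba,a}g_{\ba a}\wh F_\ba\,\omega_a$, with words $\ba$ of length $<r$ and holomorphic modular forms $g_{\ba a}$ of the appropriate weights. Then $\wh h-\sum g_{\ba a}\wh F_{\ba a}$ is holomorphic, and so lies in $\cA^0_k$.
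\end{proof}

\section{The Poles}\label{sec:poles}

In this section we prove Theorem~\ref{thm:poles}. For $r=2$ we use the decomposition \cite[(5.4)]{BN}, which holds for all indices:
\begin{equation}\label{eq:two}
\wh H_{a_1a_2}=g_{a_1}\wh f_{a_2}-g_{a_2}\wh f_{a_1}+\pi is\,(S_{a_1a_2}-S_{a_2a_1})[k_s,k_s].
\end{equation}
Here $\wh f_a=\one_{\mu=0}v^s+S_a[k_s]$ and $g_a:=2\pi is\,S_a[\theta_\tau k_s]$.

Call a sequence $(f_n)_{n\in\Z}$ of holomorphic functions on $\Omega$ \emph{tame} if
\[
f_{\pm n}(s)=\sum_\xi c^\pm_\xi(s)\,\xi^nn^{-\kappa}+O\big(n^{-\re(\kappa)-1}\big)\qquad(n\to\infty),
\]
where the sum is finite, the $c_\xi^\pm$ are holomorphic on $\Omega$, and $c_1^\pm(-\frac14)=0$. If $\xi_a=1$, then $Z_a[1]=e^{-\pi i/4}\cL_a(0;s)$. So by Lemmas \ref{lem:arith} and \ref{lem:Z1}, the sequences $R_{\gamma_n}Z_m$ and $\xi_a^nZ_a[h(\cdot+n)]$, for $h\in\{k_s,\theta_\tau k_s\}$, are tame.

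\begin{lem}\label{lem:tame}
If $(f_n)$ and $(\tilde f_n)$ are tame, then $\sum_nf_n$ and $\sum_{n<n'}\tilde f_n\otimes f_{n'}$ continue holomorphically to $\Omega$.
\end{lem}
\begin{proof}
After splitting by signs, it suffices to treat positive indices. By \eqref{eq:tails},
\[
\sum_{n'>n}f_{n'}=\frac{c_1^+(s)}{\kappa-1}\,n^{1-\kappa}+O\big(n^{-\re(\kappa)}\big),
\]
and both terms are holomorphic on $\Omega$. Multiplying by $\tilde f_n$ gives multiples of $\xi^nn^{1-2\kappa}$ and an error $O(n^{-2\re(\kappa)})$, which is summable on $\Omega$. The sum of $\xi^nn^{1-2\kappa}$ has a pole only for $\xi=1$ and $\kappa=1$. This pole is simple and is cancelled by the zero of $\tilde c_1^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles} {\rm(1)}]
By Lemma~\ref{lem:tame}, the right-hand side of \eqref{eq:rec} is holomorphic on $\Omega$ for $r=2$. The series defining $\cT(s)$ converges there. Let $\mathcal I\subset H^2(\DD^2)$ be the closed subspace of functions that vanish on the diagonal. It is preserved by the weighted composition operators, so $\cT(s)$ acts on functionals restricted to $\mathcal I$. For $\phi\in\mathcal I$ and $\gamma\ne1$ we have $\phi(\gamma z_1,\gamma z_2)\ll\|\phi\||I_\gamma|$ by \eqref{eq:dist}. So the $k$-th power of the restricted operator has norm $\ll\sum_{\gamma\in\cG_k}|I_\gamma|^{\re(\kappa)+1}$. By \eqref{eq:pressure} and the Neumann series, $Z_{a_1a_2}|_{\mathcal I}$ is holomorphic on $\Omega$.

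Let $v>\frac34$ and insert \eqref{eq:cells} into \eqref{eq:two}. By Lemma~\ref{lem:tame}, all terms are holomorphic on $\Omega$, except those in which $x_1$ and $x_2$ have the same integer part $n$. The function $k_s(z_1+n)k_s(z_2+n)-k_s(z_1+n)^2$ lies in $\mathcal I$ and has norm $O((1+|n|)^{-2\re(\kappa)})$. Hence $\wh H_{a_1a_2}-Q$ is holomorphic on $\Omega$, where
\[
Q(\tau;s):=\pi is\sum_{n\in\Z}\xi_{a_1a_2}^n(Z_{a_1a_2}-Z_{a_2a_1})\big[k_s(\cdot+n)^2\otimes1\big].
\]
For $v\ge\frac{\sqrt3}2$ we have
\begin{equation}\label{eq:Qbound}
Q(\tau;s)\ll\sum_nv^{2\sigma}(v+|u+n|)^{-2\re(\kappa)}\ll v^{-2-2\sigma}.
\end{equation}
Let $\Delta_3:=-v^2(\partial_u^2+\partial_v^2)+3iv(\partial_u+i\partial_v)$. For real $z$, the function $\tau\mapsto k_s(z)^2$ is a weight $3$ translate of $v^{2s}$ under $\SL_2(\R)$. So it is an eigenfunction of $\Delta_3$ with eigenvalue $1-(2s+1)^2$. The same then holds for complex $z$, and for $Q$.

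Suppose that $s_0\in\Omega$ is a pole of $\wh H_{a_1a_2}$ for some $\tau,\mu_1,\mu_2$. Its order is bounded by the orders of $Z_{m_1,m_2}$ and $Z_{m_2,m_1}$. Take the largest order that occurs, and let $F(\tau)\not\equiv0$ be the vector of the corresponding Laurent coefficients. By \eqref{eq:mod}, $F$ transforms with weight $3$. For $v>\frac34$ it consists of leading Laurent coefficients of the functions $Q$, so $\Delta_3F=(1-(2s_0+1)^2)F$. By \eqref{eq:Qbound} and Cauchy's formula, $F\ll v^{-2-2\re(s_0)+\varepsilon}$. As $\re(s_0)>-\frac12$, the Petersson norm of $F$ is finite.

A square-integrable eigenfunction of $\Delta_3$ on a finite index subgroup has eigenvalue in $\{0\}\cup[1,\infty)$. Indeed, either it is holomorphic, or the lowering operator maps it to a nonzero square-integrable eigenfunction of the nonnegative weight one Laplacian, with eigenvalue smaller by $1$ (see \cite{Roe}). Hence $(2s_0+1)^2\in\{1\}\cup(-\infty,0]$, which is impossible for $s_0\in\Omega$. The point $s=0$ is covered by Theorem~\ref{thm:main}.
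\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles} {\rm(2)}]
Let $\tau=iv$ with $v\to\infty$. Let $s$ run over a small circle around $s_0$ that lies in $\frac12<\re(\kappa)<1$, encloses no other point of $\cZ$, and meets no pole. For $h\in\{k_s,\theta_\tau k_s\}$, integration by parts shows that the terms $n\neq0$ in \eqref{eq:poisson} contribute $O(v^{-k})$ for every $k$. The term $n=0$ is $Z_a[1]\hat h(0)$. Hence
\[
g_{a_1}\wh f_{a_2}-g_{a_2}\wh f_{a_1}=2is\,\big(Z_{a_1}[1]-Z_{a_2}[1]\big)\,\mathcal J(s)\,v^{-\frac12}+O(v^{-1}),\qquad\mathcal J(s):=\int_\R\frac{\arctan(x)\,dx}{(x+i)^{\frac32}(1+x^2)^s}.
\]

We claim that the last term of \eqref{eq:two} is $O(v^{-2-2\sigma})=o(v^{-1/2})$. Its terms with one block are bounded as in \eqref{eq:Qbound}. Its terms with two blocks are $\pi is$ times
\[
\sum_{n_1,n_2}\sgn(n_2-n_1)\prod_{j=1}^2Z_{a_j}[k_s(\cdot+n_j)],\qquad Z_{a}[k_s(\cdot+n)]=Z_{a}[1]k_s(n)+O\left(\frac{v^\sigma}{(v+|n|)^{\re(\kappa)+1}}\right).
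\]
The product of the two main terms sums to zero by antisymmetry. Moreover,
\[
\sum_{n'}\sgn(n'-n)k_s(n')\ll v^\sigma(v+|n|)^{1-\re(\kappa)}.
\]
To see this, estimate trivially for $|n'|\le2(v+|n|)$. Beyond that range, $k_s(n')$ is a constant times $v^s|n'|^{-\kappa}(1+O(v/|n'|))$, and \eqref{eq:tails} applies. The remaining terms are thus $\ll\sum_nv^{2\sigma}(v+|n|)^{-2\re(\kappa)}$, which proves the claim.

So $\sqrt v\,\wh H_{a_1a_2}$ converges uniformly on the circle to $2is(Z_{a_1}[1]-Z_{a_2}[1])\mathcal J(s)$. By (1) and the maximum principle, it suffices to show that this limit has a pole at $s_0$. For square-free $m$, \eqref{eq:arith} reads
\[
\cL_{(m,0)}(0;s)=\frac{\zeta(4s+1)}{\sqrt2\,\zeta(4s+2)}\prod_{p\mid m}\frac{y_p+p^{-1/2}}{1+p^{-1/2}y_p},\qquad y_p:=p^{-2s-\frac12}.
\]
At $s_0$ we have $\zeta(4s_0+1)\ne0$ and $1<|y_p|<\sqrt p$, so each factor in the product is finite and has modulus $>1$. As $m_1$ is a proper divisor of $m_2$, the difference $Z_{a_1}[1]-Z_{a_2}[1]$ has a pole at $s_0$.

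Finally, substitute $x=\tan(t)$ in $\mathcal J$, and differentiate Cauchy's integral
\[
\int_{-\pi/2}^{\pi/2}e^{i\alpha t}\cos(t)^{\kappa-2}\,dt=\frac{2^{2-\kappa}\pi\,\Gamma(\kappa-1)}{\Gamma(\frac{\kappa+\alpha}2)\Gamma(\frac{\kappa-\alpha}2)}
\]
at $\alpha=\frac32$. This shows that $\mathcal J(s)$ is a nonzero constant times
\[
\frac{2^{-\kappa}\Gamma(\kappa-1)}{\Gamma(s)\Gamma(s+\frac32)}\sum_{n\ge0}\frac1{(s+n)(s+n+\frac32)}.
\]
For nonreal $s$ with $\sigma>-\frac34$, all summands have nonzero imaginary parts of the same sign. So $\mathcal J(s_0)\ne0$.
\end{proof}

The statement on the Riemann hypothesis follows from (1), (2), and the symmetry $\varrho\mapsto1-\varrho$.

\begin{proof}[Proof of Theorem~\ref{thm:poles} {\rm(3)}]
Put $\fa:=(1,0)$, $\fb:=(1,1)$, and $\fc:=(3,3)$, so that $\xi_\fa=1$, $\xi_\fb=i$, and $\xi_\fc=-i$. At $s_r:=-\frac14-\frac1{2r}$ we have $\kappa=1-\frac1r$, so $\ell\kappa\notin\Z$ for $1\le\ell<r$.

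For large $r$, every $Z_\mm$ with $\mm\in\{1,3\}^\ell$ and $\ell<r$ is holomorphic at $s_r$. For $\ell\le2$ this holds because poles cannot accumulate at $-\frac14$. For $3\le\ell<r$ it follows by induction from \eqref{eq:rec}, Lemma~\ref{lem:nested}, and Proposition~\ref{prop:mero}, since $\ell\kappa>2$. By Lemma~\ref{lem:nested}, ordered sums of length $<r$ over $[0,\infty)$ or over $(-\infty,0)$ are then holomorphic at $s_r$. So only tuples that lie entirely in one of these half-lines contribute to the residue of $Y_\ba$. On them we may replace $\theta_\tau$ in \eqref{eq:phi} by $\theta_\tau\mp\frac12=O(1/|x|)$.

Let $\tau=iv$ and expand as in \eqref{eq:cells}. On a small circle around $s_r$, the terms with one block are $O(v^{r\sigma+1-r\re(\kappa)})$. So their residue is $o(v^{rs_r})$ as $v\to\infty$.

In a term with $k\ge2$ blocks, we take $k-1$ tails, one for each cut, and then sum over a last index $n$. By \eqref{eq:tails}, a tail raises the exponent of $|n|$ by one if the cut does not separate $\fb$ from $\fc$, and otherwise leaves it unchanged. At most $r-2$ cuts are of the first kind. A factor $\theta_\tau\mp\frac12$ lowers the exponent by one. A last summand $O(|n|^{r-3-r\re(\kappa)})$ is summable near $s_r$. Thus only the term $\one_{x_1<\dots<x_r}$ of \eqref{eq:phi} contributes, and only if each $\fa$ forms its own block.

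We have $k_s(n)\sim v^sn^{-\kappa}$ and $k_s(-n)\sim iv^sn^{-\kappa}$ as $n\to\infty$. On either half-line, the pair $\fb\fc$ forms one block or two. By \eqref{eq:tails}, these two cases together act as a single nonoscillating block with coefficient
\[
B_{\fb\fc}:=Z_{\fb\fc}[1]+\frac{Z_\fb[1]Z_\fc[1]}{\xi_\fb-1}.
\]
The last summand then has leading term $v^{rs}Z_\fa[1]^{r-2}B_{\fb\fc}\,|n|^{r-2-r\kappa}$ times
\[
\prod_{j=2}^{r-1}\frac1{j\kappa-j+1}\quad\text{on }[0,\infty),\qquad\qquad i^r\prod_{j=1}^{r-2}\frac1{j(\kappa-1)}\quad\text{on }(-\infty,0).
\]
Since $4\mid r$, both factors equal $r^{r-2}/(r-2)!$ at $s_r$. The reversed word gives the same result, with the half-lines exchanged and $B_{\fc\fb}$ in place of $B_{\fb\fc}$. As $\zeta(r\kappa-r+2)$ has residue $\frac1{2r}$ at $s_r$, \eqref{eq:Y} yields
\[
\lim_{v\to\infty}v^{-rs_r}\operatorname*{Res}_{s=s_r}\wh H_\ba(iv,-iv;s)=\frac{(2\pi is_r)^{r-1}r^{r-3}}{2(r-2)!}\,\Big(Z_\fa[1]^{r-2}(B_{\fb\fc}-B_{\fc\fb})\Big)\Big|_{s=s_r}.
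\]
The meromorphic functions $Z_\fa[1]$ and $B_{\fb\fc}-B_{\fc\fb}$ do not depend on $r$. As $s\to+\infty$ they tend to $\psi_\fa(0)$ and $-i\psi_\fb(0)\psi_\fc(0)$, which are nonzero because $\psi_a(0)=\Psi_m(S)_{0,\mu}$. So their zeros do not accumulate at $-\frac14$, and the limit is nonzero for large $r$.
\end{proof}

\appendix
\section{The Local Factors}\label{app}

Here we prove \eqref{eq:arith}. It is the analogue of the formula in \cite[Section 4]{EZ} that expresses a holomorphic Jacobi Eisenstein series of index $m$ through the one of index $1$.

Put $l:=n+\frac{\mu^2}{4m}\in\Z$, $Q(x):=mx^2-\mu x+l$, and $\Delta:=\mu^2-4ml=-4mn$. Let $N_Q(k)$ be the number of roots of $Q$ modulo $k$. By \cite[(3.5)]{BN}, which holds for all $m$,
\[
\cL_a(n;s)=\frac1{\sqrt{2m}\,\zeta(2s+1)}\prod_pB_p(Q),\qquad B_p(Q):=\sum_{j\ge0}N_Q(p^j)t^j,\quad t:=p^{-2s-1}.
\]
Let $B_p(\Delta)$ be the factor belonging to a monic polynomial of discriminant $\Delta$, with $B_p(\Delta):=0$ if $\Delta$ is not a discriminant. The case $m=1$ is given by \cite[Lemmas 3.2, 3.3, and A.3]{BN}. We have $\prod_pB_p(\Delta)=\frac{\zeta(2s+1)}{\zeta(4s+2)}L(2s+1,\Delta)$ and
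\begin{equation}\label{eq:Bp}
B_p(\Delta)=\frac{1+t}{1-(\frac\Delta p)t}\quad\text{if }p\nmid\Delta,\qquad B_p(\Delta)=1+t+pt^2B_p\left(\frac\Delta{p^2}\right)\quad\text{if }p\mid\Delta .
\end{equation}
If $p\nmid m$, then $B_p(Q)=B_p(\Delta)$. The set $\mathcal D_a(n)$ factors over the primes, and $B_p(\Delta)$ is unchanged if $\Delta$ is multiplied by a square prime to $p$. So it remains to show, for $p\mid m$, that
\begin{equation}\label{eq:local}
(1+t)B_p(Q)=V(Q):=\sum_{\substack{j\in\{0,1\},\ k\ge0\\p^{2j+k}\mid m,\ p^{j+k}\mid\mu,\ p^k\mid l}}(-pt^2)^j(pt)^k\,B_p\left(\frac\Delta{p^{2j+2k}}\right).
\end{equation}
We use induction on the power of $p$ in $m$.

If $p\nmid\mu$, then $N_Q(p^j)=1$ for all $j$ by Hensel's lemma, and $(\frac\Delta p)=1$. Both sides of \eqref{eq:local} equal $\frac{1+t}{1-t}$.

If $p\mid\mu$ and $p\nmid l$, then $B_p(Q)=1$. Here $\Delta/p^2$ is a discriminant if and only if $p^2\mid m$, also for $p=2$. So $V(Q)=1+t$ by \eqref{eq:Bp}.

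If $p\mid\mu$ and $p\mid l$, then $B_p(Q)=1+ptB_p(Q/p)$. Separating the terms with $k=0$ and using \eqref{eq:Bp} gives
\[
V(Q)=1+t+\one_{p^2\nmid m}\,pt^2B_p(\Delta/p^2)+pt\,V(Q/p).
\]
If $p^2\mid m$, then $V(Q/p)=(1+t)B_p(Q/p)$ by induction. Otherwise $V(Q/p)=B_p(\Delta/p^2)=B_p(Q/p)$. In both cases \eqref{eq:local} follows.

\end{document}
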